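# A short proof of conical stochastic maximal regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Auscher, van Neerven and Portal proved that real divergence form elliptic operators have stochastic maximal regularity in weighted parabolic tent spaces, for all $1\le p<\infty$ and all weights $t^{-\beta}$ with $\beta>0$. We give a short proof from the energy method, the Burkholder–Davis–Gundy inequality and the scalar Hardy–Littlewood maximal theorem. It uses no tent space theory, no heat kernel estimates from the literature and no square root theorem. One pointwise inequality gives the result for every $p>n/(n+\beta)$, and this range is sharp.

## 1. Introduction

### The theorem

Let $a:\mathbb R^n\to\mathbb R^{n\times n}$ be measurable, not necessarily symmetric, with
$$a(y)\xi\cdot\xi\ge\lambda|\xi|^2,\qquad |a(y)\xi|\le\Lambda|\xi|\qquad(y,\xi\in\mathbb R^n),$$
where $0<\lambda\le\Lambda$. Let $A=-\operatorname{div}a\nabla$ on $L^2=L^2(\mathbb R^n)$. Let $W$ be a cylindrical Brownian motion in a real separable Hilbert space $H$, on a filtered probability space. Operators act on $H$-valued functions coordinatewise.

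Fix $\beta>0$ and put $\gamma=\beta+n/2$. For a vector-valued function $F$ on $\mathbb R_+\times\mathbb R^n$, set
$$\mathcal SF(x)=\Big(\int_0^\infty\!\!\int_{B(x,\sqrt t)}|F(t,y)|^2\,dy\,\frac{dt}{t^{\gamma}}\Big)^{1/2},\qquad \|F\|_{T^p_\beta}=\|\mathcal SF\|_{L^p(\mathbb R^n)}.$$
Up to the constant factor $|B(0,1)|^{1/2}$, this is the norm of the tent space $T^{p,2}_{2,\beta}$ of [3].

**Theorem.** *Let $\beta>0$ and $\frac n{n+\beta}<p<\infty$. Let $g$ be a progressively measurable $L^2(\mathbb R^n;H)$-valued process with $\mathbb E\int_0^\infty\|g(s)\|_2^2\,ds<\infty$, and let*
$$u(t)=\int_0^te^{-(t-s)A}g(s)\,dW(s).$$
*Then*
$$\mathbb E\|\nabla u\|_{T^p_\beta}^p\le C\,\mathbb E\|g\|_{T^p_\beta}^p,\tag{1}$$
*where $C$ depends only on $n,\lambda,\Lambda,\beta,p$. For $A=-\Delta$, the estimate fails whenever $0<p\le\frac n{n+\beta}$.*

Since $n/(n+\beta)<1$, this contains the main theorem of [3] (Theorems 1.1 and 3.1 there), which is (1) for $1\le p<\infty$ and adapted simple $g$. A simple process takes values in a finite-dimensional subspace of $H$, so separability of $H$ is no restriction.

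### Previous work

The proof of Auscher, van Neerven and Portal [3] has three stages.

1. The case $p=2$ comes from Da Prato's maximal regularity theorem, a weighted version of it, and the solution of the Kato square root problem.
2. The case $p>2n/(n+2\beta)$ uses the Itô isomorphism in UMD spaces, dyadic decompositions in space and time, and the sharp change of aperture in tent spaces.
3. The remaining exponents use $L^1$–$L^2$ off-diagonal bounds for $\nabla e^{-tA}$, the atomic decomposition of tent spaces, and interpolation.

Portal and Veraar [11] studied time-dependent and random coefficients. Auscher and Portal [4] proved the estimate for such coefficients when $\beta=0$ and $1<p<\infty$. Their proof uses a Calderón–Zygmund decomposition in tent spaces and Hölder regularity of weak solutions.

Auscher and Hou [1] improved the theory of singular integrals on tent spaces. After conversion of weights, the exponent $n/(n+\beta)$ occurs in their deterministic gradient estimates. Recently Auscher, Hou, Lorist and Rosén [2] proved a general extrapolation theorem for subadditive operators that avoids atoms. It takes local boundedness and off-diagonal decay as hypotheses. Its proof uses form domination over Whitney regions, tent space duality and bounds for Hardy-type model operators.

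### What is new

The contribution is the proof, which needs none of the machinery just listed. We freeze the time $s$ at which the noise acts and integrate over the whole cone first. The singularity of $\nabla e^{-(t-s)A}$ at $t=s$ is then absorbed by the energy inequality, and different values of $s$ never interact.

What remains is to estimate one solution of the deterministic equation, with data in one cube. We split its time integral once, using an exponential weight for early times and Nash's decay estimate for late times. Summing over cubes gives the pointwise bound (8), which serves for all $p$. The exponents below $1$, which are not treated in [3], come at no extra cost.

Several devices are borrowed. Exponential weights in energy estimates go back to Gaffney [7], and the decay argument is Nash's [10]. Time-integrated gradient bounds were used for tent spaces in [4]. Summing $r$-th powers over cubes is familiar from Frazier and Jawerth [6]; related methods for tent spaces appear in [2, 8]. Lemma 3 is a well-known easy relative of the Fefferman–Stein inequality [5]. We prove what we need of each.

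### Results used without proof

Apart from basic facts about the semigroup and the Itô integral, including the stochastic Fubini theorem, we use two classical results.

**Maximal theorem** [12, Chapters I and III]. The Hardy–Littlewood maximal operator $M$ is bounded on $L^q(\mathbb R^n)$ for $1<q\le\infty$. If $k\ge0$ is radial, nonincreasing and integrable, then $k*h\le\|k\|_1Mh$ for all $h\ge0$.

**Burkholder–Davis–Gundy inequality** [9]. Let $X$ be a separable Hilbert space. Let $\Phi$ be a progressively measurable, square integrable process of Hilbert–Schmidt operators from $H$ to $X$. For $0<p<\infty$,
$$\mathbb E\Big\|\int_0^\infty\Phi\,dW\Big\|_X^p\le C_p\,\mathbb E\Big(\int_0^\infty\|\Phi(s)\|_{\rm HS}^2\,ds\Big)^{p/2},\tag{2}$$
where $C_p$ depends only on $p$.

### Parameters

In Sections 2–5 we fix $p>n/(n+\beta)$ and choose $r$, and then $N$, so that
$$\frac n{n+\beta}<r<\min(1,p),\qquad \frac nr<N<n+\beta.$$
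Constants implicit in $\lesssim$ depend only on $n,\lambda,\Lambda,\beta,p$ and these choices.

## 2. Energy estimates

Let $f\in L^2$ be real-valued and put $v(t)=e^{-tA}f$. The semigroup is analytic, so $v$ belongs to $C([0,\infty);L^2)$, to $C^1((0,\infty);L^2)$ and to $C((0,\infty);W^{1,2})$. It satisfies
$$\int\partial_tv\,\psi=-\int a\nabla v\cdot\nabla\psi\qquad(t>0,\ \psi\in W^{1,2}(\mathbb R^n)).\tag{3}$$
All the estimates we need come from three choices of $\psi$.

**Lemma 1.** *Let $T>0$, $x\in\mathbb R^n$ and $w(y)=e^{-|y-x|/\sqrt T}$. Then*
$$2\lambda\int_0^\infty\|\nabla v(t)\|_2^2\,dt\le\|f\|_2^2,\tag{4}$$
$$\int_0^T\!\!\int|\nabla v|^2\,w\,dy\,dt\lesssim\int f^2\,w\,dy,\tag{5}$$
*and, if also $f\in L^1$,*
$$\int_T^\infty\|\nabla v(t)\|_2^2\,dt\lesssim T^{-n/2}\|f\|_1^2.\tag{6}$$

*Proof.* Put $E(t)=\|v(t)\|_2^2$. Taking $\psi=2v$ in (3) gives
$$E'\le-2\lambda\|\nabla v\|_2^2,\tag{7}$$
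and (4) follows by integration.

Next take $\psi=2vw$. Since $|\nabla w|\le w/\sqrt T$, Young's inequality gives, with $\kappa=\Lambda^2/\lambda$,
$$\frac d{dt}\int v^2w\le-2\lambda\int|\nabla v|^2w+\frac{2\Lambda}{\sqrt T}\int|v||\nabla v|w\le-\lambda\int|\nabla v|^2w+\frac\kappa T\int v^2w.$$
Multiplying by $e^{-\kappa t/T}$ and integrating over $(0,T)$ proves (5), with constant $e^\kappa/\lambda$.

For (6), normalize $\|f\|_1=1$. Let $j(z)=\sqrt{z^2+\varepsilon^2}-\varepsilon$. Then $j(0)=j'(0)=0$ and $0\le j''\le1/\varepsilon$, so we may take $\psi=j'(v)$ and obtain
$$\frac d{dt}\int j(v)=-\int j''(v)\,a\nabla v\cdot\nabla v\le0.$$
Thus $\int j(v(t))\le\int j(f)\le1$. Letting $\varepsilon\to0$ gives $\|v(t)\|_1\le1$.

Now split Plancherel's formula at frequency $|\xi|=\sigma$. This gives
$$E\lesssim\sigma^n+\sigma^{-2}\|\nabla v\|_2^2\qquad(\sigma>0).$$
Optimizing in $\sigma$ yields Nash's inequality $E^{1+2/n}\lesssim\|\nabla v\|_2^2$. By (7), we have $(E^{-2/n})'\gtrsim1$ as long as $E>0$. Hence $E(T)\lesssim T^{-n/2}$. Integrating (7) over $(T,\infty)$ proves (6). ∎

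## 3. The pointwise bound

For $s>0$ and $f\in L^2(\mathbb R^n;H)$, define
$$q_sf(x)=\Big(\int_s^\infty\!\!\int_{B(x,\sqrt t)}|\nabla e^{-(t-s)A}f|^2\,dy\,\frac{dt}{t^\gamma}\Big)^{1/2},\qquad m_sf(x)=\Big(s^{-\gamma}\int_{B(x,\sqrt s)}|f|^2\,dy\Big)^{1/2}.$$
By (4), for fixed $s$ and $x$ the map $f\mapsto q_sf(x)$ is a continuous seminorm on $L^2(\mathbb R^n;H)$.

**Lemma 2.** *If $f$ is supported in a cube $Q$ of diameter $\sqrt s$, then*
$$q_sf(x)\lesssim\Big(1+\frac{|x-z|}{\sqrt s}\Big)^{-N}m_sf(z)\qquad(x\in\mathbb R^n,\ z\in Q).$$

*Proof.* The squares of both sides are sums over the coordinates of $f$ in an orthonormal basis of $H$. So we may assume that $f$ is scalar. Since $Q\subset\overline{B(z,\sqrt s)}$, we have $m_sf(z)^2=s^{-\gamma}\|f\|_2^2$. With $v(\tau)=e^{-\tau A}f$,
$$q_sf(x)^2=\int_0^\infty(s+\tau)^{-\gamma}\int_{B(x,\sqrt{s+\tau})}|\nabla v(\tau,y)|^2\,dy\,d\tau.$$
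Put $\rho=1+|x-z|/\sqrt s$. We split the integral at $\tau=T:=R^2s$, where $R\ge1$ will be chosen below.

*Early times.* For $\tau\le T$ we have $s+\tau\le2T$. Hence the weight $w(y)=e^{-|y-x|/\sqrt T}$ is at least $e^{-\sqrt2}$ on the ball of integration. On $Q$ we have $|y-x|\ge(\rho-2)\sqrt s$, so $w\le e^{2-\rho/R}$ there. By (5), this part of the integral is at most a constant times
$$s^{-\gamma}e^{-\rho/R}\|f\|_2^2.$$

*Late times.* By Cauchy–Schwarz, $\|f\|_1^2\le s^{n/2}\|f\|_2^2$. By (6), the part $\tau>T$ is at most a constant times
$$T^{-\gamma-n/2}s^{n/2}\|f\|_2^2=s^{-\gamma}R^{-2(n+\beta)}\|f\|_2^2.$$

Together these give
$$q_sf(x)^2\lesssim\big(e^{-\rho/R}+R^{-2(n+\beta)}\big)\,m_sf(z)^2.$$
Choose $R=\rho^{N/(n+\beta)}$. The second term in parentheses equals $\rho^{-2N}$. Since $N<n+\beta$, the ratio $\rho/R$ is a positive power of $\rho$, so the first term is also $\lesssim\rho^{-2N}$. ∎

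Now let $f\in L^2(\mathbb R^n;H)$ be arbitrary, and partition $\mathbb R^n$ into cubes $Q$ of diameter $\sqrt s$. The series $f=\sum_Q\mathbf 1_Qf$ converges in $L^2$. The seminorm property and $r<1$ therefore give
$$q_sf(x)^r\le\sum_Qq_s(\mathbf 1_Qf)(x)^r.$$
Apply Lemma 2 to each term, use $m_s(\mathbf 1_Qf)\le m_sf$, and average over $z\in Q$. Since $|Q|=(s/n)^{n/2}$, we obtain
$$\boxed{\ (q_sf)^r\lesssim k_s*(m_sf)^r,\qquad k_s(x):=s^{-n/2}\Big(1+\frac{|x|}{\sqrt s}\Big)^{-Nr}.\ }\tag{8}$$
The kernel $k_s$ is radial and decreasing. Because $Nr>n$, its integral is finite, and it does not depend on $s$.

## 4. A convolution inequality

For a measurable function $F\ge0$ on $\mathbb R_+\times\mathbb R^n$, write
$$KF(s,\cdot)=k_s*F(s,\cdot),\qquad \|F\|_{\mu,\nu}=\Big\|\Big(\int_0^\infty F(s,\cdot)^\nu\,ds\Big)^{1/\nu}\Big\|_{L^\mu(\mathbb R^n)}.$$

**Lemma 3.** *For $1<\mu,\nu<\infty$ we have $\|KF\|_{\mu,\nu}\lesssim\|F\|_{\mu,\nu}$, with a constant that also depends on $\mu$ and $\nu$.*

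*Proof.* Suppose first that $\mu\ge\nu$. Let $h\ge0$ have norm one in $L^{(\mu/\nu)'}(\mathbb R^n)$, and note that $1<(\mu/\nu)'\le\infty$. Jensen's inequality gives $(KF)^\nu\lesssim K(F^\nu)$. Since $k_s$ is even, the maximal theorem and Hölder's inequality give
$$\iint(KF)^\nu h\,ds\,dx\lesssim\iint F^\nu\,(k_s*h)\,ds\,dx\lesssim\int\Big(\int_0^\infty F^\nu\,ds\Big)Mh\,dx\lesssim\|F\|_{\mu,\nu}^\nu.$$
Taking the supremum over $h$ proves this case.

If $\mu<\nu$, then $\mu'>\nu'$. For $G\ge0$, the first case gives
$$\iint(KF)\,G=\iint F\,(KG)\lesssim\|F\|_{\mu,\nu}\|G\|_{\mu',\nu'}.$$
The claim follows by duality. ∎

## 5. Proof of the estimate

**Step 1: $\nabla u$ is a single stochastic integral.** Let $X=L^2(\mathbb R_+\times\mathbb R^n;\mathbb R^n)$. Define $\Phi(s):H\to X$ by
$$(\Phi(s)h)(t,\cdot)=\mathbf 1_{\{t>s\}}\nabla e^{-(t-s)A}\langle g(s),h\rangle_H.$$
By (4), $\|\Phi(s)\|_{\rm HS}^2\le\|g(s)\|_2^2/(2\lambda)$. The process $\Phi$ is progressively measurable, because $g$ is and time translation is strongly continuous on $X$. Thus $\int_0^\infty\Phi\,dW$ is defined in $L^2(\Omega;X)$.

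For $\psi\in C_c^\infty(\mathbb R_+\times\mathbb R^n;\mathbb R^n)$, the stochastic Fubini theorem gives
$$-\int_0^\infty\langle u(t),\operatorname{div}\psi(t)\rangle\,dt=\int_0^\infty\!\Big(\int_s^\infty\langle\nabla e^{-(t-s)A}g(s),\psi(t)\rangle\,dt\Big)dW(s)=\Big\langle\int_0^\infty\Phi\,dW,\ \psi\Big\rangle_X.$$
Hence $\nabla u=\int_0^\infty\Phi\,dW$ almost surely.

**Step 2: Burkholder–Davis–Gundy on one cone.** Fix $x\in\mathbb R^n$ and $\delta>0$. Let $P_\delta$ be the bounded operator on $X$ of multiplication by
$$t^{-\gamma/2}\,\mathbf 1_{\{t>\delta,\ |y-x|<\sqrt t\}}.$$
Then $P_\delta\nabla u=\int_0^\infty P_\delta\Phi\,dW$ and $\|P_\delta\Phi(s)\|_{\rm HS}\le q_s(g(s))(x)$. As $\delta\downarrow0$, the norm $\|P_\delta\nabla u\|_X$ increases to $\mathcal S(\nabla u)(x)$. By (2) and monotone convergence,
$$\mathbb E\big[\mathcal S(\nabla u)(x)^p\big]\le C_p\,\mathbb E\Big(\int_0^\infty q_s(g(s))(x)^2\,ds\Big)^{p/2}.\tag{9}$$

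**Step 3: integration in $x$.** For each sample point, put $F(s,x)=m_s(g(s))(x)^r$. By the definition of $m_s$,
$$\int_0^\infty F(s,x)^{2/r}\,ds=\mathcal Sg(x)^2.$$
Apply (8), and then Lemma 3 with $\mu=p/r>1$ and $\nu=2/r>1$:
$$\int_{\mathbb R^n}\Big(\int_0^\infty q_s(g(s))(x)^2\,ds\Big)^{p/2}dx\lesssim\|KF\|_{p/r,\,2/r}^{p/r}\lesssim\|F\|_{p/r,\,2/r}^{p/r}=\|g\|_{T^p_\beta}^p.$$
Integrating (9) in $x$ and using Tonelli's theorem proves (1). No constant depends on $g$ or $H$. ∎

## 6. Sharpness of the range

Let $A=-\Delta$ and $H=\mathbb R$, and let $h_t(y)=(4\pi t)^{-n/2}e^{-|y|^2/(4t)}$ be the heat kernel. Take $g(s,y)=\mathbf 1_{(1,2]}(s)\,h_s(y)$. Then $\mathcal Sg$ is bounded and has Gaussian decay, so $\|g\|_{T^p_\beta}<\infty$ for every $p>0$. By the semigroup property,
$$u(t)=\big(W(2)-W(1)\big)\,h_t\qquad(t\ge2).$$

If $|x|\ge1$ and $t\ge4|x|^2$, then $B(x,\sqrt t)\supset B(0,\sqrt t/2)$. By scaling,
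$$\int_{B(0,\sqrt t/2)}|\nabla h_t|^2\,dy=c\,t^{-n/2-1}$$
with $c>0$. Therefore, for $|x|\ge1$,
$$\mathcal S(\nabla u)(x)^2\ge c\,|W(2)-W(1)|^2\int_{4|x|^2}^\infty t^{-n-\beta-1}\,dt=c'\,|W(2)-W(1)|^2\,|x|^{-2(n+\beta)}.$$
If $p(n+\beta)\le n$, it follows that $\|\nabla u\|_{T^p_\beta}=\infty$ almost surely. This completes the proof of the Theorem. ∎
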